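\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\DD{\mathbb D}
\def\TT{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\title{Numerical radii of restricted shifts with complex zeros: the sharp region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gorkin and Partington says that the numerical radius of the restricted shift $S_B$ is attained on the real line when the finite Blaschke product $B$ has real zeros. We find the largest region in which conjugate pairs of zeros may also be allowed. Formulas in radicals follow up to degree $8$, and a stronger inequality is proved, on the same region, for norms of truncated Toeplitz operators with linear fractional symbols.
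\end{abstract}

\section{Introduction}

The {\it numerical range} and {\it numerical radius} of a Hilbert space operator $T$ are
\[W(T)=\{\langle Tx,x\rangle:\|x\|=1\},\qquad w(T)=\sup\{|\lambda|:\lambda\in W(T)\}.\]
The numerical range controls the functional calculus of $T$: Crouzeix's conjecture, that $\|p(T)\|\le 2\sup_{W(T)}|p|$ for all polynomials $p$, has recently been proved by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. Finding $w(T)$ is an optimization over all directions,
\[w(T)=\max_\theta\|\re(e^{-i\theta}T)\|,\]
which reduces to one Hermitian eigenvalue problem when the best direction is known in advance.

We study this question for compressions of the shift. Let $B$ be a finite Blaschke product, let $K_B=H^2\ominus BH^2$, and let $S_B$ be the compression to $K_B$ of multiplication by $z$. Gau and Wu \cite{GW} and Mirman \cite{M} described $W(S_B)$ by means of circumscribed polygons; see also \cite{MSS}. There are fewer results on the radius. For $B=z^n$ it equals $\cos(\pi/(n+1))$, see \cite{HH}, and Gaaya \cite{G1,G2} found it when $B$ has one repeated zero. Gorkin and Partington \cite[Theorem 3.4]{GP} gave the most general result of this kind that we know: if all zeros of $B$ are real, then $w(S_B)$ is attained on the real line. They deduced formulas in degrees up to $4$.

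Our first main result replaces the interval $(-1,1)$ by the two-dimensional set
\[\Omega=\bigl\{a\in\DD:\ (1+|a|^2)\re(a^2)\ge 2|a|^2\,|\re a|\bigr\}.\]
This is a solid figure eight containing $(-1,1)$. Its lobes join $0$ to $\pm1$, with opening $\pi/2$ at $0$ and $\pi/3$ at $\pm1$. Call $B$ {\it symmetric} if its zeros, counted with multiplicity, are invariant under complex conjugation. Theorem~\ref{thm:main} says that if $B$ is symmetric with zeros in $\Omega$, then $w(S_B)$ is attained on the real line, and nowhere else unless $B=z^n$. The set $\Omega$ is the largest possible: by Theorem~\ref{thm:sharp}, any conjugate pair outside $\Omega$, together with suitable real zeros, gives a counterexample. For zeros in $\Omega$ the radius is a root of an explicit polynomial of degree $\lceil n/2\rceil$, where $n=\deg B$.

The proof does not use the result of \cite{GP}; see Remark~\ref{rem:GP}. We express the problem through the increase of $\arg B$ along an arc centered at $e^{i\theta}$. The main step is to show that, in degree at least $3$, the contribution of each real zero and each conjugate pair lies below its chord as a function of $\cos\theta$.

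The operators $S_B$ are, up to unitary equivalence, the contractive matrices $A$ with eigenvalues in $\DD$ and $\operatorname{rank}(I-A^*A)=1$ (see \cite{GW,MSS}). So our results can also be read as statements about such matrices.

In Section~\ref{sec:TTO} we pass to truncated Toeplitz operators. For symmetric $B$ with zeros in $\Omega$ we prove that
\[\|f(\zeta S_B)\|\le\max\{\|f(S_B)\|,\|f(-S_B)\|\}\qquad(|\zeta|=1)\]
for every real linear fractional function $f$ without a pole in $\overline\DD$. The statement about the numerical radius is the limiting case $f=1+rz$, $r\to0$. When the zeros are real, the pole may also lie in the closed disk.

\section{Notation}

We write $\DD$ for the unit disk, $\TT$ for the unit circle, and
\[b_a(z)=\frac{z-a}{1-\overline az},\qquad B=\prod_{j=1}^n b_{a_j}.\]
The zeros need not be distinct. The argument of a number in the upper half-plane is taken in $(0,\pi)$, and $H>0$ means that $H$ is positive definite. Let $h(\theta)$ be the largest eigenvalue of $\re(e^{-i\theta}S_B)$. This is the support function of the compact convex set $W(S_B)$, and
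\[w(S_B)=\max_\theta h(\theta),\qquad \|\re S_B\|=\max\{h(0),h(\pi)\}.\]

With $P_a(v)=(1-|a|^2)/|e^{iv}-a|^2$ we have $|B'(e^{iv})|=\sum_jP_{a_j}(v)$, which is the derivative of $\arg B(e^{iv})$. Put
\[\phi_a(\theta,t)=\frac12\int_{\theta-t}^{\theta+t}P_a(v)\,dv,\qquad
\Psi(\theta,t)=\Psi_B(\theta,t)=\sum_{j=1}^n\phi_{a_j}(\theta,t).\]
For $0<t<\pi$,
\begin{equation}\label{eq:phi}
\phi_a(\theta,t)=\arg\bigl(e^{it}-2\re(ae^{-i\theta})+|a|^2e^{-it}\bigr).
\end{equation}
Indeed, the number in parentheses is $e^{it}(1-ae^{-i(\theta+t)})(1-\overline ae^{i(\theta-t)})$. It is positive at $t=0$, and its argument has $t$-derivative $\frac12(P_a(\theta+t)+P_a(\theta-t))$.

Since $\phi_{\overline a}(\theta,t)=\phi_a(-\theta,t)$ and $\phi_{-a}(\theta,t)=\phi_a(\theta+\pi,t)$, we can usually take a nonzero $a$ in the form $a=\rho e^{i\alpha}$ with $0\le\alpha\le\pi/2$. We then set
\[c=\cos\alpha,\quad s=\sin\alpha,\quad C=\frac{1+\rho^2}{2\rho},\quad V=\frac{1-\rho^2}{2\rho},\]
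so that $C^2-V^2=1$ and \eqref{eq:phi} becomes
\begin{equation}\label{eq:phi2}
\phi_a(\theta,t)=\arg\bigl(C\cos t-\cos(\theta-\alpha)+iV\sin t\bigr).
\end{equation}
The condition $a\in\Omega$ reads $C(c^2-s^2)\ge c$. It implies $c^2>1/2$ and
\begin{equation}\label{eq:Omega}
\frac{s^2}{c^2}\le\frac{C-c}{C+c},\qquad Cc\ge1,\qquad 2s^2\le c(C-c),\qquad 3s^2\le V^2.
\end{equation}
The first inequality is a rearrangement of the condition, and the second follows from $Cc\ge c^2/(c^2-s^2)$. For the third, multiply $2Cs^2\le C-c$ by $c$ and use the second. For the fourth, $V^2+s^2=C^2-c^2\ge2c(C-c)\ge4s^2$.

Finally, the {\it chord} of a function $g$ on $[-1,1]$ is
\[L_g(x)=\tfrac{1+x}2\,g(1)+\tfrac{1-x}2\,g(-1).\]

\section{The numerical radius computation}

\subsection{Links with the argument of a Blaschke product}

For $u,m\in\mathbb R$ and $\zeta=e^{i\theta}$ define
\[H_\zeta(u,m)=2uI-2\re(\overline\zeta S_B)-m(I-S_BS_B^*).\]
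The following criterion holds for arbitrary zeros. Until Section~\ref{sec:TTO} we need only part (a) with $m=0$.

\begin{prop}\label{prop:crit}
Let $B$ be a finite Blaschke product.

{\rm(a)} If $0<t<\pi$, then $H_\zeta(\cos t,m)>0$ if and only if
\[\arg(e^{it}-m)+\Psi(\theta,t)<\pi.\]

{\rm(b)} Let $2u=\tau+1/\tau$ with $\tau>1$. If $m<\tau$, then $H_\zeta(u,m)>0$. If $m>\tau$, then $H_\zeta(u,m)>0$ if and only if
\[|B(\zeta/\tau)|^2>\omega(m):=\frac{m-\tau}{m-1/\tau}.\]
\end{prop}

\begin{proof}
As $S_B^*$ is the backward shift on $K_B$, the quadratic form of $H_\zeta(u,m)$ is
\[Q_m(g)=2u\|g\|^2-2\re\bigl(\overline\zeta\langle zg,g\rangle\bigr)-m|g(0)|^2 .\]
In case (b) this equals $\|G\|^2-(m/\tau)|G(0)|^2$ with $G=(\tau^{1/2}-\tau^{-1/2}\overline\zeta z)g$, which settles $m<\tau$.

We prove the two equivalences by induction on $n$. For $n=0$ we have $B=1$ and $K_B=\{0\}$, and both sides of each equivalence are true. Let $B=b_aB_1$, $\delta=\sqrt{1-|a|^2}$ and $e_a=\delta/(1-\overline az)$. Each $g\in K_B$ is an orthogonal sum $g=\gamma e_a+b_ag_1$ with $\gamma\in\mathbb C$ and $g_1\in K_{B_1}$. Since $ze_a=ae_a+\delta b_a$,
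\[\langle zg,g\rangle=a|\gamma|^2+\delta\gamma\overline{g_1(0)}+\langle zg_1,g_1\rangle,\qquad g(0)=\delta\gamma-ag_1(0).\]
With $\xi=2\re(\overline\zeta a)$ and $p=2u-\xi-m\delta^2$, this gives
\[Q_m(g)=p|\gamma|^2-2\delta\re\bigl[(\overline\zeta-m\overline a)\gamma\overline{g_1(0)}\bigr]+Q_{m|a|^2}(g_1).\]
Put $\nu=pm|a|^2+\delta^2(1-m\xi+m^2|a|^2)$. Completing the square, $Q_m$ is positive definite on $K_B$ if and only if $p>0$ and $Q_{m'}$ is positive definite on $K_{B_1}$, where $m'=\nu/p$.

Let $Z(y)=y-\xi+|a|^2/y$. For either solution of $y+1/y=2u$, substituting $y^2=2uy-1$ and $1/y=2u-y$ gives
\begin{equation}\label{eq:step}
(y-m)Z(y)=py-\nu .
\end{equation}

For (a), take $y=e^{it}$, so that $\arg Z(y)=\phi_a(\theta,t)$. By \eqref{eq:step}, $p>0$ if and only if $\arg(e^{it}-m)+\phi_a<\pi$. If this fails, both sides of the equivalence are false. If it holds, then $\arg(e^{it}-m')=\arg(e^{it}-m)+\phi_a$, and the induction hypothesis applies.

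For (b), we have $Z(\tau)>0$ and $Z(1/\tau)/Z(\tau)=|b_a(\zeta/\tau)|^2$. Subtracting the two instances of \eqref{eq:step} gives
\[p(\tau-1/\tau)=(m-1/\tau)Z(1/\tau)-(m-\tau)Z(\tau).\]
So $p>0$ if and only if $|b_a(\zeta/\tau)|^2>\omega(m)$. If this fails, both sides of the equivalence are false. If it holds, \eqref{eq:step} gives $m'>\tau$ and $\omega(m')=\omega(m)/|b_a(\zeta/\tau)|^2$, and the induction hypothesis applies.
\end{proof}

The function $t\mapsto t+\Psi(\theta,t)$ increases strictly from $0$ to $(n+1)\pi$ on $[0,\pi]$. Taking $m=0$, we get the following form of the circumscription theorem of \cite{GW,M}.

\begin{cor}\label{cor:h}
For $0<t<\pi$, the number $h(\theta)-\cos t$ has the same sign as $t+\Psi(\theta,t)-\pi$. In particular $h(\theta)=\cos t(\theta)$, where $t(\theta)\in(0,\pi)$ is the solution of $t+\Psi(\theta,t)=\pi$.
\end{cor}

For $m=-r<0$, the boundary case of Proposition~\ref{prop:crit}(a) corresponds to the equation for $\|I+r\overline\zeta S_B\|$ obtained in \cite{GP} from the algorithm of Foias and Tannenbaum \cite{FT}.

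\subsection{A pair of conjugate zeros}

Fix $t\in(0,\pi)$ and write $u=\cos t$, $x=\cos\theta$. The sum $\phi_a+\phi_{\overline a}$ is even in $\theta$, so it is a function $\Phi(x)$ on $[-1,1]$. The next lemma is the main estimate.

\begin{lem}\label{lem:pair}
Let $a\in\Omega$ with $\re a>0$, and suppose that $\Phi(1)<\pi$. Let $-1<x<1$. Then

{\rm(a)} $\Phi(x)<\Phi(1)$;

{\rm(b)} if $t\le\pi/3$, then $\Phi(x)<L_\Phi(x)$.
\end{lem}

\begin{proof}
We may assume $\imag a\ge0$. Put
\[X=Cu-cx,\qquad Y=V\sin t,\qquad X+iY=re^{i\eta}\quad(0<\eta<\pi).\]
A subscript $\pm$ denotes the value at $x=\pm1$. By \eqref{eq:phi2}, $\Phi(\pm1)=2\eta_\pm$, and $\Phi(x)\in(0,2\pi)$ is an argument of
\begin{equation}\label{eq:prod}
(X+iY)^2-(1-x^2)s^2 .
\end{equation}
The hypothesis says that $X_+>0$. Hence $X>0$ on $[-1,1]$, and both $\Phi$ and $2\eta$ lie in $(0,\pi)$. Expanding,
\begin{equation}\label{eq:rpm}
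r_\pm^2=u^2\mp2Ccu+C^2-s^2=(C\mp cu)^2-s^2(1-u^2).
\end{equation}
By \eqref{eq:Omega}, $r_+^2-(C-c)^2=(1-u)(2Cc-1-u)\ge0$, and so
\begin{equation}\label{eq:cr}
cr\ge cr_+\ge c(C-c)\ge 2s^2 .
\end{equation}

From \eqref{eq:prod} we have $2Y\cot\Phi(x)=X-(Y^2+(1-x^2)s^2)/X$. Therefore
\[2Y\bigl(\cot\Phi(x)-\cot\Phi(1)\bigr)=\frac{1-x}{X}\left(c\,\frac{XX_++Y^2}{X_+}-(1+x)s^2\right).\]
Since $XX_++Y^2\ge r_+^2>r_+X_+$, the last factor exceeds $cr_+-2s^2\ge0$. This proves (a).

For (b), we first bound the excess of $\Phi$ over $2\eta$. It is the principal argument of $r^2-(1-x^2)s^2e^{-2i\eta}$. Using $\cos2\eta\le\cos\eta=X/r$ and \eqref{eq:cr},
\[(1-x^2)s^2\cos2\eta\le 2(1-x)s^2X/r\le c(1-x)X\le X^2-X_+^2=r^2-r_+^2 .\]
So that complex number has real part at least $r_+^2$, and $\arctan y\le y$ for $y\ge0$ gives
\begin{equation}\label{eq:excess}
\Phi-2\eta\le\frac{(1-x^2)s^2\sin2\eta}{r_+^2}=s^2\Lambda,\qquad
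\Lambda:=\frac{2(1-x^2)Y\cos\eta}{r\,r_+^2}>0 .
\end{equation}

Next we bound the distance from $\eta$ to its chord. Let $\Sigma$ be the simplex $\lambda_0+\lambda_1+\lambda_2=1$, $\lambda_i\ge0$, with measure $d\lambda=d\lambda_1d\lambda_2$. The Hermite--Genocchi formula for the second divided difference says that
\[L_\eta(x)-\eta(x)=(1-x^2)\int_\Sigma\eta''(\lambda_0x+\lambda_1-\lambda_2)\,d\lambda .\]
For positive $y_0,y_1,y_2$ we also have the standard integrals
\[\int_\Sigma\frac{d\lambda}{(\sum_j\lambda_jy_j)^3}=\frac1{2y_0y_1y_2},\qquad
\int_\Sigma\frac{\lambda_i\,d\lambda}{(\sum_j\lambda_jy_j)^4}=\frac1{6y_0y_1y_2\,y_i}.\]
The first is the Hermite--Genocchi formula for $1/y$, and the second follows by differentiation. Now $\eta''=2c^2XY/r^4$, where $X$ is positive and affine in $x$, and $r$ is strictly convex in $x$. Thus
\begin{align*}
L_\eta-\eta&>2c^2Y(1-x^2)\int_\Sigma\frac{\lambda_0X+\lambda_1X_++\lambda_2X_-}{(\lambda_0r+\lambda_1r_++\lambda_2r_-)^4}\,d\lambda\\
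&=\frac{c^2Y(1-x^2)}{3\,r\,r_+r_-}\,(\cos\eta+\cos\eta_++\cos\eta_-).
\end{align*}
Since $\cos\eta\le\cos\eta_-$, the sum of cosines is at least $(2+\cos\eta_+/\cos\eta_-)\cos\eta$. As $L_\Phi=2L_\eta$, subtracting \eqref{eq:excess} yields
\[L_\Phi-\Phi>\Lambda\left[\frac{c^2}3\left(\frac{2r_+}{r_-}+\frac{X_+}{X_-}\right)-s^2\right].\]
Put $q=(C-c)/(C+c)$. By \eqref{eq:Omega} we have $s^2\le c^2q$, so it remains to prove
\begin{equation}\label{eq:q}
2\left(\frac{r_+}{r_-}-q\right)\ge q-\frac{X_+}{X_-}.
\end{equation}

From $X_\pm=Cu\mp c$ and \eqref{eq:rpm},
\begin{align*}
q-\frac{X_+}{X_-}&=\frac{2Cc(1-u)}{(C+c)(Cu+c)},\\
\frac{r_+}{r_-}-q&=\frac{4Cc(1-u)(C^2-s^2-u)}{(C+c)\,r_-\,[r_+(C+c)+r_-(C-c)]}.
\end{align*}
The second numerator is positive, because $C^2\ge1/c^2\ge1+s^2$. Also $r_\pm\le C\mp cu$ by \eqref{eq:rpm}, so
\[r_-[r_+(C+c)+r_-(C-c)]\le2(C+cu)(C^2-c^2u).\]
Hence \eqref{eq:q} follows from
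\[\frac{2(C^2-s^2-u)}{C^2-c^2u}\ge\frac{C+cu}{Cu+c}.\]
On subtracting each side from $2$, this becomes
\[\frac{2s^2(1+u)}{C^2-c^2u}\le\frac{C(2u-1)+c(2-u)}{Cu+c}.\]
The left side is at most $c(1+u)/(C+c)$, since $2s^2\le c(C-c)$ and $C^2-c^2u\ge C^2-c^2$. The right side is at least $c(1+u)/(C+c)$, since $C\ge c$ and $1/2\le u\le1$. This proves (b).
\end{proof}

\subsection{A single real zero}

Put $T=\tan(t/2)$ and $k_a=(1+a)/(1-a)$. The identity
\[e^{it}-2\re a+|a|^2e^{-it}=|1-a|^2\cos^2(t/2)\,(1+ik_aT)(1+i\overline{k_a}T)\]
shows that
\begin{equation}\label{eq:cayley}
\phi_a(0,t)=\arg\bigl[(1+ik_aT)(1+i\overline{k_a}T)\bigr].
\end{equation}
The same formula with $1/k_a$ in place of $k_a$ gives $\phi_a(\pi,t)$.

\begin{lem}\label{lem:real}
Let $0<a<1$ and $\kappa=1/k_a$. Suppose that $T<1$ and $\kappa\ge\sqrt3\,T^3/(1-T^4)$. Then $\eta(x)=\phi_a(\theta,t)$, where $x=\cos\theta$, satisfies $\eta<L_\eta$ on $(-1,1)$.
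\end{lem}

\begin{proof}
Let $\sigma=(\eta(1)-\eta(-1))/2\in(0,\pi/2)$ be the slope of the chord. By \eqref{eq:phi2}, $\eta'(x)=Y/((Cu-x)^2+Y^2)$ with $Y=V\sin t$. On $\mathbb R$ this function strictly increases and then strictly decreases. So it suffices to prove $\eta'(1)\ge\sigma$. For then $\eta-L_\eta$, which vanishes at $\pm1$, strictly decreases and then strictly increases on $[-1,1]$.

By \eqref{eq:cayley}, $\tan(\eta(1)/2)=T/\kappa$ and $\tan(\eta(-1)/2)=\kappa T$. Also $\eta'(1)=Y/(C-u)^2$, where $C=(1+\kappa^2)/(1-\kappa^2)$ and $V=2\kappa/(1-\kappa^2)$. Hence
\[\tan\sigma=\frac{T(1-\kappa^2)}{\kappa(1+T^2)},\qquad
\eta'(1)=\frac{\kappa T(1-\kappa^2)(1+T^2)}{(\kappa^2+T^2)^2}.\]
If $T^2\le\kappa<1$, then $\kappa(1+T^2)\ge\kappa^2+T^2$, so $\eta'(1)\ge\tan\sigma>\sigma$.

Suppose that $\kappa<T^2$. Then $\kappa^2+T^2\le T^2(1+T^2)$. Since
\[\sin\sigma=\frac{T(1-\kappa^2)}{\sqrt{(\kappa^2+T^2)(1+\kappa^2T^2)}},\]
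we obtain
\[\frac{\eta'(1)}{\sin\sigma}\ge\frac{\kappa(1+T^2)}{(\kappa^2+T^2)^{3/2}}
\ge\frac{\kappa}{T^3\sqrt{1+T^2}}\ge\frac{\sqrt3}{(1-T^4)\sqrt{1+T^2}}.\]
The last denominator is at most $1+T^2/2-T^4\le17/16$, and $16\sqrt3/17>\pi/2$. Thus $\eta'(1)>\frac\pi2\sin\sigma\ge\sigma$.
\end{proof}

\subsection{Blaschke products with zeros in $\Omega$}

We now combine the two lemmas.

\begin{prop}\label{prop:arcs}
Let $B$ be symmetric with zeros in $\Omega$, let $0<t<\pi$, and suppose that
\[\mu:=\max\{\Psi(0,t),\Psi(\pi,t)\}<\pi .\]
Then $\Psi(\theta,t)\le\mu$ for all $\theta$. The inequality is strict for $\theta\notin\pi\mathbb Z$, unless $B=z^n$.
\end{prop}

\begin{proof}
If $B=z^n$, then $\Psi=nt$, so assume $B\ne z^n$. By \eqref{eq:phi}, for real $a$ the function $\cot\phi_a$ is affine in $x=\cos\theta$, and it is constant only for $a=0$. This settles $n=1$.

Let $n=2$. For a conjugate pair we use Lemma~\ref{lem:pair}(a), after changing the signs of the zeros if necessary. For real zeros put $y_j=\cot\phi_{a_j}-\cot\mu$. The inequality $\phi_{a_1}+\phi_{a_2}\le\mu$ is equivalent to
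\[y_1>0,\qquad y_1y_2\ge1+\cot^2\mu,\]
with equality exactly on the bounding hyperbola. This set is strictly convex. As $x$ runs over $[-1,1]$, the point $(y_1,y_2)$ describes a nondegenerate segment with ends in the set, and the result follows.

Let $n\ge3$. We claim that $t<\pi/3$. For $a=\rho e^{i\alpha}\in\Omega\setminus\{0\}$, \eqref{eq:phi2} gives
\[\phi_a(0,\pi/3)+\phi_a(\pi,\pi/3)=\arg\bigl(C^2-3V^2-4c^2+2\sqrt3\,iCV\bigr).\]
This is at least $2\pi/3$, because $C^2-3V^2-4c^2+2CV=2-\rho^2-4c^2<0$. For $a=0$ the sum equals $2\pi/3$. Thus $t\ge\pi/3$ would give $\Psi(0,t)+\Psi(\pi,t)\ge2\pi$, contrary to the hypothesis. This proves the claim.

By Lemma~\ref{lem:pair}(b), the contribution to $\Psi$ of each nonreal conjugate pair lies strictly below its chord on $(-1,1)$. A zero at the origin contributes a constant. Now consider a real zero $a\ne0$. Changing the signs of all zeros if necessary, assume $a>0$. Among the other $n-1\ge2$ zeros there are two, $a'$ and $a''$, that are both real or are conjugate. Write $k'=k_{a'}$ and $k''=k_{a''}$. Then $k'k''>0$ and
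\[k'+k''\ge\sqrt{3k'k''}.\]
For real zeros this follows from the inequality of the means. For conjugate zeros, $k'$ is a positive multiple of $1-|a'|^2+2i\imag a'$, so $|\arg k'|\le\pi/6$ by the last inequality of \eqref{eq:Omega}.

In both cases \eqref{eq:cayley} gives
\begin{align*}
\beta:=\phi_{a'}(0,t)+\phi_{a''}(0,t)&=2\arg\bigl(1-k'k''T^2+i(k'+k'')T\bigr),\\
\phi_{a'}(\pi,t)+\phi_{a''}(\pi,t)&=2\arg\bigl(k'k''-T^2+i(k'+k'')T\bigr).
\end{align*}
Both sums are less than $\pi$, so $T^2<k'k''<T^{-2}$. Hence
\[\tan\frac\beta2=\frac{(k'+k'')T}{1-k'k''T^2}\ge\frac{\sqrt3\,T^2}{1-T^4}.\]
Since $\phi_a(0,t)+\beta<\pi$, we have $k_aT\tan(\beta/2)<1$. Therefore $1/k_a>\sqrt3\,T^3/(1-T^4)$, and by Lemma~\ref{lem:real} the contribution of $a$ also lies strictly below its chord.

Adding the contributions, $\Psi$ lies strictly below its chord for $-1<x<1$, and that chord is at most $\mu$.
\end{proof}

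\begin{thm}\label{thm:main}
Let $B$ be a symmetric Blaschke product of degree $n\ge1$ with all zeros in $\Omega$. Then
\[w(S_B)=\|\re S_B\|,\]
and the numerical radius is attained on the real line. If $B\ne z^n$, every point of $W(S_B)$ of modulus $w(S_B)$ is real.
\end{thm}

\begin{proof}
If $B=z^n$, then $h$ is constant and $W(S_B)$ is a disk centered at $0$. Otherwise let $t=\min\{t(0),t(\pi)\}$, in the notation of Corollary~\ref{cor:h}. Then $\cos t=\|\re S_B\|$ and $\max\{\Psi(0,t),\Psi(\pi,t)\}=\pi-t<\pi$. By Proposition~\ref{prop:arcs}, $t+\Psi(\theta,t)<\pi$ for $\theta\notin\pi\mathbb Z$, that is, $h(\theta)<\cos t$. So $w(S_B)=\cos t$. If $w(S_B)e^{i\theta}\in W(S_B)$, then $h(\theta)=w(S_B)$, and so $\theta\in\pi\mathbb Z$.
\end{proof}

\begin{remark}\label{rem:GP}
Theorem~\ref{thm:main} contains \cite[Theorem 3.4]{GP}, and it avoids a difficulty in the argument given in the arXiv version of that paper. There an automorphism $\psi$ of a disk of radius $\gamma=1+ct+o(t)$, with $\psi(1)=1$ and $\psi'(1)=e^{i\theta}$, is linearized at points $1+O(t)$, and the error is taken to be $O(t^2)$. However, $|\psi''(1)|=2|1-e^{i\theta}|/(\gamma^2-1)$ has order $1/t$. The error therefore has order $t$, like the terms being compared.
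\end{remark}

\begin{remark}
The proof also covers several lines of symmetry. Let $B(z)=z^kA(z^l)$ with $k\ge0$ and $l\ge1$, where $A$ is symmetric, has zeros in $\Omega$, and is not a power of $z$. Then $\Psi_B(\theta,t)=kt+\Psi_A(l\theta,lt)$. For $t=\min\{t(0),t(\pi/l)\}$ we have $\max\{\Psi_A(0,lt),\Psi_A(\pi,lt)\}=\pi-(k+1)t$, which forces $lt<\pi$. Proposition~\ref{prop:arcs}, applied to $A$, shows that $\lambda^l$ is real for every $\lambda\in W(S_B)$ of largest modulus.
\end{remark}

\subsection{Blaschke products with zeros outside $\Omega$}

Symmetry cannot be omitted from Theorem~\ref{thm:main} in any degree. Indeed, if $a\ne0$, a rotation and the theorem show that for $B=z^{n-1}b_a$ the radius is attained only on the line through $0$ and $a$. We next show that no point can be added to $\Omega$.

\begin{thm}\label{thm:sharp}
Let $a\in\DD\setminus\Omega$. For every sufficiently large $N$ there is $d\in(-1,1)$ such that $B=b_ab_{\overline a}b_d^N$ satisfies $w(S_B)>\|\re S_B\|$. In particular, $w(S_B)$ is not attained on the real line.
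\end{thm}

\begin{proof}
We may assume $a=\rho e^{i\alpha}$ with $0<\alpha\le\pi/2$, so that $C(c^2-s^2)<c$. Then $P_a(\theta)+P_{\overline a}(\theta)=F(\cos\theta)$, where
\[F(x)=\frac{2V(C-cx)}{(C-cx)^2-s^2(1-x^2)}.\]
The chord of $F$ has slope $\sigma=2Vc/(C^2-c^2)$. The function $G(x)=F(x)-\sigma x$ satisfies $G(1)=G(-1)$ and
\[G'(1)=\frac{2V\bigl(c(C-c)-2s^2\bigr)}{(C-c)^3}-\sigma
=\frac{4V\bigl(C(c^2-s^2)-c\bigr)}{(C-c)^3(C+c)}<0 .\]
Hence $G(\cos\theta_0)>G(\pm1)$ for some $\theta_0\in(0,\pi)$.

Take $d=-\sigma/(2N)$. Since $P_d(\theta)=1+2d\cos\theta+O(d^2)$, we have, uniformly in $\theta$,
\[|B'(e^{i\theta})|=N+G(\cos\theta)+O(1/N).\]
It follows that $t_N=\min\{t(0),t(\pi)\}$ tends to $0$, and that
\[\Psi(\theta,t_N)=t_N\bigl(N+G(\cos\theta)+o(1)\bigr).\]
For large $N$, therefore,
\[\Psi(\theta_0,t_N)>\max\{\Psi(0,t_N),\Psi(\pi,t_N)\}=\pi-t_N .\]
By Corollary~\ref{cor:h}, $h(\theta_0)>\cos t_N=\|\re S_B\|$. Finally, real points of $W(S_B)$ have modulus at most $\|\re S_B\|$.
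\end{proof}

Thus a conjugation-invariant set $E$ with $(-1,1)\subseteq E\subseteq\DD$ has the property that $w(S_B)$ is attained on the real line for every symmetric $B$ with zeros in $E$ if and only if $E\subseteq\Omega$. This concerns all degrees at once; an individual product with zeros outside $\Omega$ may still satisfy the conclusion.

\subsection{Formulas up to degree $8$}

Let $B$ be symmetric, and let $e_0=1,e_1,\dots,e_n$ be the elementary symmetric functions of its zeros, which are real. Define polynomials $R_\pm$ of degree $\lceil n/2\rceil$ by
\[\sum_{j=0}^n(\pm1)^je_j\cos\frac{(n+1-2j)t}2=
\begin{cases}R_\pm(\cos t)&\text{if $n$ is odd},\\ \cos(t/2)\,R_\pm(\cos t)&\text{if $n$ is even}.\end{cases}\]

\begin{cor}
If $B$ is symmetric with zeros in $\Omega$, then $w(S_B)$ is the largest of the roots of $R_+$ and $R_-$. For $n\le8$ it can therefore be expressed by radicals in $e_1,\dots,e_n$.
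\end{cor}

\begin{proof}
Since $B(1)=1$ and $|B'(e^{iv})|$ is even in $v$,
\[e^{i(t+\Psi(0,t))}=e^{it}B(e^{it})=\frac{J(t)}{\overline{J(t)}},\qquad J(t)=e^{-i(n-1)t/2}\prod_{j=1}^n(e^{it}-a_j).\]
The sum defining $R_-$ is $\re J(t)$. It vanishes exactly when $t+\Psi(0,t)$ is an odd multiple of $\pi$, which happens $\lceil n/2\rceil$ times in $(0,\pi)$. This accounts for all roots of $R_-$, and the largest is $\cos t(0)=h(0)$. Changing the signs of the zeros, the largest root of $R_+$ is $h(\pi)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exam}
In degree $3$ we have $R_\pm(y)=2y^2\pm(e_1+e_3)y+e_2-1$. So the formula found in \cite{GP} for real zeros,
\[w(S_B)=\frac{|e_1+e_3|+\sqrt{(e_1+e_3)^2+8(1-e_2)}}4,\]
holds for all symmetric triples in $\Omega$. The zeros $0$ and $(2\pm i)/6$ lie in $\Omega$ and give $w(S_B)=(2+\sqrt{66})/12$.
\end{exam}

\begin{exam}
In degree $5$,
\[R_\pm(y)=4y^3+(e_2+e_4-3)y\pm\bigl((e_1+e_5)(2y^2-1)+e_3\bigr).\]
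For the zeros $0,\pm a,\pm\overline a$ with $a\in\Omega$, this gives $w(S_B)=\frac12\sqrt{4-|1-a^2|^2}$.
\end{exam}

\section{Norms of truncated Toeplitz operators}\label{sec:TTO}

If $f$ is analytic near $\overline\DD$, then $f(\zeta S_B)$ is the truncated Toeplitz operator on $K_B$ with symbol $f(\zeta z)$. We find the rotation that maximizes its norm when $f$ is real and linear fractional. The operators $H_\zeta=H_\zeta(u,m)$ contain the information that we need.

\begin{lem}\label{lem:pencil}
Let $B$ be symmetric with zeros in $\Omega$. Suppose that $u\le1$ or that all zeros of $B$ are real. If $H_1>0$ and $H_{-1}>0$, then $H_\zeta>0$ for every $\zeta\in\TT$.
\end{lem}

\begin{proof}
If $n=1$, then $H_\zeta$ is a scalar that is affine in $x=\re\zeta$. Let $n\ge2$. Then $K_B$ contains a unit vector $g$ with $g(0)=0$, and $0<\langle(H_1+H_{-1})g,g\rangle=4u$.

A small decrease in $u$ or increase in $m$ preserves the hypothesis and can only decrease $H_\zeta$. So we may assume that $u\ne1$, and that $m\ne\tau$ when $u>1$, with $\tau$ as in Proposition~\ref{prop:crit}(b).

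If $u=\cos t<1$, Proposition~\ref{prop:crit}(a) gives $\Psi(\theta,t)<\pi-\arg(e^{it}-m)$ for $\theta=0,\pi$. By Proposition~\ref{prop:arcs} this holds for every $\theta$, and so $H_\zeta>0$.

If $u>1$, the zeros are real. Put $r=1/\tau$. For real $a$,
\[|b_a(r\zeta)|^2=1-\frac{(1-a^2)(1-r^2)}{1-2arx+a^2r^2}\]
is nonnegative and concave in $x$. By concavity and the weighted inequality of the means, it is at least $|b_a(r)|^{1+x}|b_a(-r)|^{1-x}$ for $-1<x<1$. Multiplying over the zeros gives $|B(r\zeta)|\ge\min\{|B(r)|,|B(-r)|\}$, and Proposition~\ref{prop:crit}(b) completes the proof.
\end{proof}

\begin{thm}\label{thm:TTO}
Let $f=p/q$, where $p=p_0+p_1z$ and $q=q_0+q_1z$ have real coefficients. Suppose that either

{\rm(a)} $B$ is symmetric with zeros in $\Omega$, and $q$ has no zero in $\overline\DD$; or

{\rm(b)} $B$ has real zeros $a_j$, and $q(\pm a_j)\ne0$ for all $j$.

\noindent Then
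\[\|f(\zeta S_B)\|\le\max\{\|f(S_B)\|,\|f(-S_B)\|\}\qquad\text{for all }\zeta\in\TT .\]
\end{thm}

\begin{proof}
Put $A=\overline\zeta S_B$. In both cases $q(A)$ is invertible; in case (b) this is because $q(\overline\zeta a_j)=0$ would force $q_1a_j=0$ or $\zeta=\pm1$. Let $\gamma>\max\{\|f(S_B)\|,\|f(-S_B)\|\}$. We have $\|f(A)\|<\gamma$ if and only if
\begin{equation}\label{eq:form}
\gamma^2q(A)q(A)^*-p(A)p(A)^*=UI-2E\re A-M(I-S_BS_B^*)
\end{equation}
is positive definite, where
\[U=\gamma^2(q_0^2+q_1^2)-p_0^2-p_1^2,\qquad E=p_0p_1-\gamma^2q_0q_1,\qquad M=\gamma^2q_1^2-p_1^2 .\]
This holds for $\zeta=\pm1$, and we must prove it for all $\zeta$.

If $E=0$, the operator \eqref{eq:form} does not depend on $\zeta$. Otherwise it equals $|E|\,H_{\varepsilon\zeta}(u,m)$, where $\varepsilon$ is the sign of $E$, $u=U/(2|E|)$ and $m=M/|E|$. Lemma~\ref{lem:pencil} applies, except in case (a) with $u>1$. In that case
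\[\gamma^2|q(z)|^2-|p(z)|^2=U-2E\re z>0\qquad(z\in\TT),\]
so $\|f(A)\|\le\|f\|_\infty<\gamma$.
\end{proof}

\begin{cor}
If $B$ is symmetric with zeros in $\Omega$, then for all $\lambda\in\mathbb C$
\[\|I+\lambda S_B\|\le\max_\pm\bigl\|I\pm|\lambda|S_B\bigr\|,\]
and for $|\lambda|>1$
\[\|(\lambda I-S_B)^{-1}\|\le\max_\pm\bigl\|(\pm|\lambda|I-S_B)^{-1}\bigr\| .\]
If the zeros are real, the second inequality holds whenever $\pm|\lambda|$ are not zeros of $B$.
\end{cor}

For sharp resolvent bounds in terms of the distance to the spectrum, in which the operators $S_B$ are extremal, see Szehr and Zarouf \cite{SZ}.

\begin{remark}
Neither region of zeros in Theorem~\ref{thm:TTO} can be enlarged. Since $\|I+re^{-i\theta}S_B\|=1+rh(\theta)+O(r^2)$ as $r\to0+$, the products in Theorem~\ref{thm:sharp} violate the inequality for $f=1+rz$ and small $r>0$. This deals with (a). For (b), let $a$ be nonreal, $B=b_ab_{\overline a}$, $\zeta=\overline a/|a|$ and $f=1/(r-z)$. As $r$ decreases to $|a|$, we have $\|f(\zeta S_B)\|\ge1/(r-|a|)\to\infty$, while $\|f(\pm S_B)\|$ stay bounded.
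\end{remark}

\end{document}
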